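\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\lap}{\lessapprox}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\ur}{\underline{r}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uzeta}{\underline{\zeta}}
\newcommand{\cc}{\mathrm{c.c.}}
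\newcommand{\app}{\mathrm{app}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\norm#1{\|#1\|}
\def\bra#1{\langle#1\rangle}
\def\wt#1{\widetilde{#1}}

\begin{document}

\title[Hamiltonian KdV systems below $H^{-3/4}$]{Ill-posedness below $H^{-3/4}$ for Hamiltonian systems of Korteweg-de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the systems $\pt\bu+\px^3\bu=\px\nabla P(\bu)$ on the real line, where $P$ is a cubic form on $\R^d$. They have the dispersion, the scaling, the Hamiltonian structure and the first three conservation laws of the Korteweg-de Vries equation (KdV), and the analytic theory makes them well-posed in $H^s(\R)$ for $s>-\frac34$. KdV itself is well-posed down to $H^{-1}(\R)$, and Kwak and Lee asked whether this range can be reached without integrability.

\medskip

We show that no method which applies to these systems can reach it. For every $d\ge2$, every $P$ in an open dense set and every $s<-\frac34$, we construct two sequences of Schwartz solutions whose data have the same limit in $H^s(\R)$ and which converge to different solutions. For two components, apart from two explicit systems that we leave undecided, well-posedness for $-1\le s<-\frac34$ is equivalent to integrability. The proof builds an infinite chain of wave packets. Each packet amplifies a transverse perturbation by a sideband instability and hands it to a slower packet in a collision.
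\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Model description}
The Korteweg-de Vries (KdV) equation
\begin{equation}\label{eq:kdv}
\pt u+\px^3u=6u\px u
\end{equation}
has two well-posedness theories on the real line. The analytic one rests on multilinear estimates and a few conservation laws, and it covers $H^s(\R)$ for $s\ge-\frac34$. The other rests on complete integrability and reaches the optimal space $H^{-1}(\R)$ \cite{KV2019}. In their work on the periodic fifth-order modified KdV equation, Kwak and Lee \cite{KL2023} examined how much integrability a low regularity theory needs. They singled out the following open problem \cite[Section 1.3]{KL2023}: prove that \eqref{eq:kdv} is well-posed in $H^s(\R)$ for $-1\le s<-\frac34$ by analytic methods, without the integrable structure.

\medskip

To test this possibility, we look at a class of equations that the analytic methods cannot tell apart from \eqref{eq:kdv}. For a real cubic form $P$ on $\R^d$, consider
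\begin{equation}\label{eq:sys}
\pt\bu+\px^3\bu=\px\nabla P(\bu),\qquad \bu:\R\times\R\to\R^d.
\end{equation}
The case $d=1$, $P=u^3$ is \eqref{eq:kdv}. Every system \eqref{eq:sys} is Hamiltonian, is invariant under translations and under the KdV scaling, and conserves
\begin{equation}\label{eq:cons}
\int\bu\,dx,\qquad\int|\bu|^2\,dx,\qquad\int\tfrac12|\px\bu|^2+P(\bu)\,dx.
\end{equation}
Schwartz data give global Schwartz solutions. The bilinear estimate of Kenig, Ponce and Vega \cite{KPV1996}, applied to each pair of components, gives local well-posedness in $H^s(\R)$ for $s>-\frac34$, with an analytic flow map.

\medskip

Integrability, on the other hand, is rare in this class. Svinolupov \cite{Svinolupov1991} showed that \eqref{eq:sys} is integrable, in the sense of having higher symmetries, exactly when the product $\ba\circ\ba'=\frac16\nabla^2P(\ba)\ba'$ makes $\R^d$ a Jordan algebra. For $d=2$ this means that a rotation decouples the system into scalar KdV or Airy equations. Physical examples of \eqref{eq:sys} are the equal-dispersion cases of the Gear-Grimshaw system for internal waves \cite{GG1984} and of the Majda-Biello system for Rossby waves \cite{MB2003}. The latter reads
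\begin{equation}\label{eq:MB}
\pt u+\px^3u+v\px v=0,\qquad \pt v+\px^3v+\px(uv)=0.
\end{equation}

\subsection{Main theorem}
Since our result is negative, we use a very weak notion of well-posedness.

\begin{defn}\label{def:wp}
We say that \eqref{eq:sys} is well-posed in $H^s(\R)$ if, for some $t_0>0$, the solution map on Schwartz data extends to a continuous map from a neighborhood of the origin in $H^s(\R;\R^d)$ to the distributions on $(0,t_0)\times\R$.
\end{defn}

\begin{defn}\label{def:unstable}
A cubic form $P$ is \emph{transversally unstable} if there are a unit vector $\be$ and $c\neq0$ with $\nabla P(\be)=3c\,\be$, such that the eigenvalues of $(6c)^{-1}\nabla^2P(\be)$ on $\be^\perp$ lie in $(-1,\frac12]$ and at least one of them is different from $0$ and $\frac12$.
\end{defn}

This condition is mild. At a maximum point of $P\ne0$ on the unit sphere, the eigenvalues always lie in $[-1,\frac12]$; see Appendix \ref{app:B}.

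\begin{thm}\label{thm:main}
Let $P$ be transversally unstable, $s<-\frac34$ and $t_0>0$. There are a unit vector $\be_2\perp\be$, a real $u_0\in H^s(\R)$ of arbitrarily small norm, real Schwartz functions $u_{0,n}\to u_0$ in $H^s(\R)$, and numbers $\delta_n\to0$ with the following property. The solutions $\bu_n$ and $\wt\bu_n$ of \eqref{eq:sys} with
\[
\bu_n(0)=u_{0,n}\,(\be+\delta_n\be_2),\qquad\wt\bu_n(0)=u_{0,n}\,\be
\]
converge in $C((0,t_0];L^2_{\rm loc}(\R))$ to two different distributional solutions $\bu$ and $\wt\bu$. Both $\bu(t)$ and $\wt\bu(t)$ tend to $u_0\be$ in distributions as $t\to0$. In particular, \eqref{eq:sys} is not well-posed in $H^s(\R)$.
\end{thm}

\begin{cor}\label{cor:generic}
For every $d\ge2$ there is an open dense set of cubic forms for which \eqref{eq:sys} is well-posed in $H^s(\R)$ when $s>-\frac34$ and is not when $s<-\frac34$.
\end{cor}

\begin{cor}\label{cor:two}
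Let $d=2$ and $-1\le s<-\frac34$. Suppose that $P$ is not obtained from
\begin{equation}\label{eq:exceptions}
u^3+\tfrac32uv^2\qquad\mbox{or}\qquad u^3-3uv^2
\end{equation}
by an orthogonal change of variables and multiplication by a nonzero constant. Then \eqref{eq:sys} is well-posed in $H^s(\R)$ if and only if it is integrable. In particular, \eqref{eq:MB} is not well-posed in $H^s(\R)$.
\end{cor}

\begin{rem}
The form $P=u^3+3\beta uv^2+v^3$ gives
\[
\pt u+\px^3u=6u\px u+6\beta v\px v,\qquad\pt v+\px^3v=6v\px v+6\beta\px(uv).
\]
For $\beta=0$ this is a pair of KdV equations, well-posed in $H^{-1}(\R)$. For $\beta\in(-1,\frac12)\setminus\{0\}$, Theorem \ref{thm:main} applies with $\be=(1,0)$. An arbitrarily weak Hamiltonian coupling therefore destroys well-posedness in the whole range $-1\le s<-\frac34$.
\end{rem}

\begin{rem}
Theorem \ref{thm:main} answers the question of \cite{KL2023} negatively for every method that applies to the class \eqref{eq:sys}. Multilinear estimates, the Hamiltonian structure and the conservation laws \eqref{eq:cons} cannot suffice, whatever function spaces they are used in. A proof for \eqref{eq:kdv} must use an algebraic property of the nonlinearity that fails for a generic $P$. We do not exclude a proof that uses such a property without mentioning the Lax pair.
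\end{rem}

\begin{rem}
The forms \eqref{eq:exceptions} are not integrable, and we do not decide them. The first has no unstable invariant line. For the second, the envelope equation has an extra symmetry that blocks our mechanism at leading order. For $d\ge3$ we obtain a generic statement and not a full classification.
\end{rem}

\subsection{About literature}
Bourgain \cite{Bourgain1993} proved that \eqref{eq:kdv} is well-posed in $L^2$, and Kenig, Ponce and Vega \cite{KPV1996} reached $H^s(\R)$ for $s>-\frac34$. The global result is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT2003}, and the endpoint was treated in \cite{CCT2003,Guo2009,Kishimoto2009}. Below $-\frac34$ the flow is not uniformly continuous on bounded sets \cite{KPV2001,CCT2003}. This rules out a contraction argument, but it leaves room for compactness arguments. Such arguments often succeed where contraction is unavailable, as in \cite{KL2023}; see also \cite{KT2025} for non-integrable fifth-order equations.

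\medskip

In the range in question, Liu \cite{Liu2015} obtained a priori bounds for $s\ge-\frac45$ by analytic methods, and Buckmaster and Koch \cite{BK2015} constructed weak solutions in $H^{-1}(\R)$ through the Miura map. Killip and Visan \cite{KV2019} proved well-posedness in $H^{-1}(\R)$, which is optimal by Molinet \cite{Molinet2011}. Ouyang \cite{Ouyang2026} recently added an intrinsic uniqueness statement. Chapouto, Correia and Ramos \cite{CCR2026} developed a gauge transform that avoids integrability and gives sharp results in Fourier-Lebesgue spaces with large exponent. In $H^s(\R)$ their result still requires $s>-\frac34$.

\medskip

For coupled KdV systems we refer to \cite{ACW1996,Oh2009,YZ2018}. The thresholds found there are sharp for the bilinear estimates or for the smoothness of the flow map. We know of no earlier proof that the flow of a system \eqref{eq:sys} is discontinuous for some $s\ge-1$.

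\medskip

Several ideas below come from elsewhere. The use of a system as a barrier for methods aimed at a scalar equation follows Tao \cite{Tao2016}. Wave packets with a Schr\"odinger envelope were used at this regularity by Christ, Colliander and Tao \cite{CCT2003}. Nonlinear modulational instability at a single scale is proved in \cite{JLL2017}, and the exchange of polarization in collisions of vector waves goes back to Manakov \cite{Manakov1974}. Non-uniqueness through a cascade that starts at infinite frequency appears, with a different mechanism, in the work of Coiculescu and Palasek \cite{CP2025} on the Navier-Stokes equations.

\subsection{Idea of proofs}
The line $\R\be$ is invariant and carries the scalar equation \eqref{eq:kdv}. Transverse perturbations solve $\pt v+\px^3v=6\beta\px(uv)$ to first order, where $\beta$ is one of the eigenvalues in Definition \ref{def:unstable}.

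\medskip

Let $u$ be a packet of frequency $N$, width about $\kappa^{-1}$ and amplitude $N\kappa$. Its $H^s$ norm is about $N^{s+1}\kappa^{1/2}$, and its envelope evolves on the time scale $(N\kappa^2)^{-1}$. Both are small for $\kappa=N^{-\frac12+\gamma}$ with a small $\gamma>0$, precisely when $s<-\frac34$. For $\beta<\frac12$, $\beta\ne0$, the packet has unstable transverse sidebands. In a time comparable to $N^{-2\gamma}\log N$, they amplify a perturbation by any prescribed power $N^K$.

\medskip

One packet cannot produce a discontinuity, because it is small in $H^s$. However, when it runs through a slower wave, it rotates the polarization of that wave. The angle is proportional to $\beta(1-\beta)$ and to the transverse perturbation that the packet carries. This transfer loses only a fixed power of $N$, which the instability more than repays. A uniform rotation does not excite the sidebands of the slower wave, so we give each packet a weak modulation that couples the two. A chain of packets with frequencies $N_1\ll N_2\ll\cdots$ then carries an arbitrarily small tilt of the data down to unit frequency.

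\medskip

After its collision, a packet lies far to the left, and it cannot influence the region near the origin again. We therefore never need to follow an instability into its nonlinear stage. The estimates are made on the adjoint linear equation. There a Miura-type change of unknown removes the quadratic interactions, and the effect of a collision appears at leading order.

\subsection*{Organization}
Section \ref{sec:2} contains the notation, the linearized equations and some standard estimates. Section \ref{sec:3} treats the envelope equations. In Section \ref{sec:4} we add one packet to a given solution and compute what it transmits. Theorem \ref{thm:main} is proved in Section \ref{sec:5}. The appendices contain the proofs of the standard estimates and of the corollaries.

\section{Preliminaries}\label{sec:2}

\subsection{Notations}
$\;$

\noindent$\bullet$ We write $F\les G$ for $F\le CG$, and $F\sim G$ if both $F\les G$ and $G\les F$. Constants may depend on $P$.

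\medskip

\noindent$\bullet$ We put $\D=\pt+\px^3$ and $\bra x=(1+x^2)^{1/2}$. The operator $\Pi_0$ is the Fourier projection onto $|\xi|\le1$. Solutions of KdV type equations are real, envelopes are complex, and $\cc$ stands for the complex conjugate of the preceding terms.

\medskip

\noindent$\bullet$ We write $\norm{\cdot}_q$ for the $L^q(\R)$ norm. Mixed norms are taken over the time interval under discussion, which has length at most one except in Section \ref{sec:3}. We set
\[
\norm f_S=\norm f_{L^\infty_tL^2_x}+\norm{\D f}_{L^1_tL^2_x}.
\]

\noindent$\bullet$ Let $\norm f_{\Sigma^m}=\norm f_{H^{2m}}+\norm{\bra x^mf}_2$. We abbreviate $\Sigma=\Sigma^{10}$ and denote its dual by $\Sigma^*$. We use the interpolation inequality \cite{NP2009}
\begin{equation}\label{eq:interp}
\norm{\bra x^{(1-\vartheta)a}f}_{H^{\vartheta b}}\les\norm{\bra x^af}_2^{1-\vartheta}\norm f_{H^b}^\vartheta\qquad(a,b>0,\ 0<\vartheta<1).
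\end{equation}
In particular, $|\px^kf|\les\bra x^{-4}\norm f_\Sigma$ for $k\le10$.

\subsection{Reformulation of the equations}
Multiplying $\bu$ by a constant, we assume $c=1$ in Definition \ref{def:unstable}. Let $\be_1=\be,\be_2,\dots,\be_d$ be an orthonormal eigenbasis of $M=\frac16\nabla^2P(\be)$, with eigenvalues $\beta_1=1,\beta_2,\dots,\beta_d$. We order it so that
\[
\lambda:=|\beta_2(1-2\beta_2)|=\max_{i\ge2}|\beta_i(1-2\beta_i)|.
\]
Then $\lambda>0$ and $\beta_2\in(-1,\frac12)\setminus\{0\}$. From now on $\beta$ denotes one of the $\beta_i$. We put
\[
\mu=12\beta(1-\beta),\qquad\lambda_\beta=0\ \mbox{ if }\beta=1,\qquad\lambda_\beta=\lambda\ \mbox{ otherwise}.
\]

If $u$ solves \eqref{eq:kdv}, then $u\be+\bw$ solves \eqref{eq:sys} if and only if
\begin{equation}\label{eq:w}
\D\bw=6\px(uM\bw)+\px\nabla P(\bw).
\end{equation}
The linearized equation for the component $w_i=\bw\cdot\be_i$ and its adjoint are, with $\beta=\beta_i$,
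\begin{align}
\D v&=6\beta(uv)_x,\label{eq:v}\\
\D z&=6\beta uz_x.\label{eq:z}
\end{align}
Solutions of \eqref{eq:w} and \eqref{eq:z} satisfy
\begin{equation}\label{eq:duality}
\frac d{dt}\int w_iz\,dx=-\int(\partial_iP)(\bw)\,z_x\,dx=O\big(\norm\bw_2^2\norm{z_x}_\infty\big).
\end{equation}
Our scalar solutions are Miura transforms \cite{Miura1968} of solutions of the defocusing modified KdV equation:
\begin{equation}\label{eq:mkdv}
u=r_x+r^2,\qquad\D r=6r^2r_x.
\end{equation}

\begin{lem}\label{lem:gauge}
Let $r,u$ satisfy \eqref{eq:mkdv} and let $z$ solve \eqref{eq:z}. Then $\zeta=z_x-2\beta rz$ solves
\begin{equation}\label{eq:zeta}
\D\zeta=6\beta r^2\zeta_x+\mu\,rr_x\zeta+(2\beta-1)\mu\,r^2r_xz.
\end{equation}
Moreover, if $\norm r_2\le\frac1{10}$, then for every $f\in H^1$,
\begin{equation}\label{eq:equiv}
\norm f_{H^1}\sim\norm{f_x-2\beta rf}_2+\norm{\Pi_0f}_2.
\end{equation}
\end{lem}

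\begin{proof}
Since $\D(rz)=r\D z+z\D r+3(r_xz_x)_x$, we have
\[
\D\zeta=6\beta r^2z_{xx}+\mu rr_xz_x-12\beta^2r^3z_x-12\beta r^2r_xz.
\]
Substituting $z_{xx}=\zeta_x+2\beta r_xz+2\beta rz_x$ and then $z_x=\zeta+2\beta rz$ gives \eqref{eq:zeta}. The equivalence \eqref{eq:equiv} follows from $\norm{2\beta rf}_2\le\frac15\norm f_\infty$ and $\norm f_\infty\le\norm f_{H^1}\le\norm{\Pi_0f}_2+2\norm{f_x}_2$.
\end{proof}

\subsection{Standard estimates}
The next three lemmas are proved in Appendix \ref{app:A}. In them, $t'$ is a point of the time interval. The first contains Kato's smoothing estimate \cite{Kato1983,KPV1991} in a moving frame.

\begin{lem}\label{lem:kato}
For every $c\in\R$,
\begin{equation}\label{eq:kato}
\sup_y\int_\R\big|(e^{-t\px^3}g)(y-3ct)\big|^2dt\les\int\frac{|\widehat g(\xi)|^2}{|\xi^2-c|}\,d\xi.
\end{equation}
Moreover,
\begin{equation}\label{eq:kato2}
\norm{f_x}_{L^\infty_xL^2_t}\les\norm f_S,\qquad\norm f_{L^2_xL^\infty_t}^2\le\norm{f(t')}_2^2+2\norm f_{L^\infty_tL^2_x}\norm{f_t}_{L^1_tL^2_x}.
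\end{equation}
If $\D f=uh+F$, then
\begin{equation}\label{eq:low}
\norm{\Pi_0f}_{L^\infty_tL^2_x}\les\norm{f(t')}_2+\norm u_{L^\infty_xL^2_t}\norm h_{L^2_{t,x}}+\norm{\Pi_0F}_{L^1_tL^2_x}.
\end{equation}
\end{lem}

\begin{lem}[Polynomial bounds]\label{lem:poly}
Let $r,u$ be Schwartz solutions of \eqref{eq:mkdv} with $\norm r_2\le1$.

\noindent(a) For integers $m\ge1$,
\[
\sup_t\norm r_{H^m}\les_m1+\norm{r(t')}_{H^m},\qquad\sup_t\norm r_{\Sigma^m}\les_m(1+\norm{r(t')}_{\Sigma^m})^{C_m}.
\]

\noindent(b) Let $R=2+\sup_t\norm r_{\Sigma^{1000}}$. Every solution $f$ of \eqref{eq:v} or \eqref{eq:z} satisfies
\[
\sup_t\norm f_\Sigma\le R^C\big(\norm{f(t')}_\Sigma+\sup_t\norm f_2\big).
\]

\noindent(c) Every solution of \eqref{eq:w} with $\sup_t\norm\bw_{H^1}\le1$ satisfies
\[
\sup_t\norm\bw_{H^1}\le R^C\big(\norm{\bw(t')}_{H^1}+\sup_t\norm\bw_{\Sigma^*}\big).
\]
\end{lem}

\begin{lem}[One-sided propagation]\label{lem:onesided}
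Let $a\ge1$, and let $\bu,\wt\bu$ be Schwartz solutions of \eqref{eq:sys} with $|\bu|,|\wt\bu|\le a^2$. If $\bu(t')=\wt\bu(t')$ for $x\ge-2\ell$, then for $t'\le t\le t'+1$,
\[
\norm{\bu(t)-\wt\bu(t)}_{L^2(x>-\ell)}\le e^{Ca^3-a\ell}\norm{\bu(t')-\wt\bu(t')}_2.
\]
\end{lem}

\section{Envelope estimates}\label{sec:3}

The envelope $A(\tau,X)$ of a packet and the envelope $B(\tau,X)$ of a perturbation will solve
\begin{align}
A_\tau&=i\big(-A_{XX}+|A|^2A\big),\label{eq:A}\\
B_\tau&=i\big(-B_{XX}+2\beta|A|^2B+\beta(2\beta-1)A^2\overline B\big).\label{eq:B}
\end{align}
For $\beta=1$, \eqref{eq:B} is the linearization of \eqref{eq:A}. We need a solution $A$ for which the rotation mode $B=A$ grows at essentially the largest possible rate.

\begin{prop}\label{prop:env}
Fix an integer $m\ge1$. For every large $T$ there is a Schwartz solution $A$ of \eqref{eq:A} on $[0,T]$ with the following properties, where $C$ depends only on $m$ and $P$.

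\noindent(a) $A(T)$ is supported in $|X|\le T^{10}$, and $\norm{A(\tau)}_{\Sigma^m}\le T^C$.

\noindent(b) For $\tau,\tau'\in[0,T]$, the solutions of \eqref{eq:B} satisfy
\[
\norm{B(\tau)}_Y\le T^Ce^{\lambda_\beta|\tau-\tau'|}\norm{B(\tau')}_Y,\qquad Y=L^2,\ H^3,\ \Sigma^m.
\]

\noindent(c) For $\beta=\beta_2$, the solution of \eqref{eq:B} with $B(T)=A(T)$ satisfies
\[
\Big|\im\int\overline{A(0)}B(0)\,dX\Big|\gtrsim T^{-10}e^{\lambda T}.
\]
\end{prop}

\begin{proof}
Put $L=T^{10}$. Fix $\phi,\psi\in C_c^\infty(-1,1)$ with values in $[0,1]$, such that $\psi\not\equiv0$ and $\phi=1$ near the support of $\psi$. Write $\phi_L=\phi(X/L)$, $\psi_L=\psi(X/L)$ and
\[
\varrho=\phi_L^2,\qquad A_0=\phi_Le^{i\varrho\tau}.
\]

\textbf{Step 1: linear stability of $A_0$.} Let $B$ solve \eqref{eq:B} with $\beta=1$ and with $A_0$ in place of $A$. Then $b=e^{-i\varrho\tau}B$ solves
\[
b_\tau=i\big(-b_{XX}+\varrho(b+\overline b)\big)+Qb,\qquad Q=2\tau\varrho'\partial_X+\tau\varrho''+i\tau^2(\varrho')^2,
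\]
and $Q$ is skew-adjoint. Let $b=f+ig$ with $f,g$ real, and set
\[
J=(T^{-2}-\partial_X^2)^{-1/2},\qquad\mathcal E=\norm b_2^2+2\norm{\phi_LJf}_2^2.
\]
Then $\norm b_2^2\le\mathcal E\le3T^2\norm b_2^2$. Since $J\partial_X^2=-J^{-1}+T^{-2}J$,
\[
\tfrac14\mathcal E_\tau=-\big\langle[J^{-1},\varrho]Jf,g\big\rangle+T^{-2}\bra{\varrho Jf,Jg}+\bra{\varrho Jf,J\re Qb}.
\]
The symbol of $J^{-1}$ is $1$-Lipschitz, so $\norm{[J^{-1},\varrho]}\les L^{-1}$ on $L^2$. Also $\norm J\le T$ and $\norm{JQ}\les T^3/L$. Hence $|\mathcal E_\tau|\les T^{-1}\mathcal E$, and
\begin{equation}\label{eq:stab}
\norm{B(\tau)}_2\les T\norm{B(\tau')}_2.
\end{equation}
The $X$-derivatives of $A_0$ are $O(T/L)$. By Duhamel's formula, \eqref{eq:stab} therefore holds in every $H^n$ as well.

\medskip

\textbf{Step 2: construction of $A$.} Let $k=\sqrt{1-2\beta_2}$ and $\Omega=k\sqrt{k^2+2}$. For a phase $\varphi$ to be chosen, let $h(\tau)$ be the solution of
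\[
\dot h=i(k^2h+h+\overline h)\qquad\mbox{with}\qquad\re h=\cos(\Omega\tau+\varphi).
\]
Then $e^{i\tau}h\cos kX$ solves the linearization of \eqref{eq:A} at the plane wave $e^{i\tau}$. Put
\[
A_\app=A_0+L^{-1}\psi_Le^{i\tau}h(\tau)\cos kX.
\]
This function solves \eqref{eq:A} up to an error that is supported in $|X|\le L$ and is $O(T^2L^{-2})$ together with its $X$-derivatives. Let $A$ be the exact solution with $A(T)=A_\app(T)$. The difference $A-A_\app$ solves the equation of Step 1 with a forcing term whose $H^n$ norm, for $n\ge1$, is
\[
O\big(T^2L^{-3/2}+L^{-1}\norm{A-A_\app}_{H^n}+\norm{A-A_\app}_{H^n}^2\big),
\]
as long as $\norm{A-A_\app}_{H^n}\le1$. For any fixed $n$ and large $T$, \eqref{eq:stab} and a continuity argument give
\begin{equation}\label{eq:Aclose}
\norm{A-A_\app}_{H^n}\les T^4L^{-3/2}.
\end{equation}
In particular $\norm{A-A_0}_\infty\les L^{-1}$, and $A$ is bounded in $W^{n-1,\infty}$.

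It follows that \eqref{eq:stab} remains true for \eqref{eq:B} with $\beta=1$ and the exact $A$. For the other values of $\beta$ we have $|\frac d{d\tau}\norm B_2^2|\le2\lambda\norm A_\infty^2\norm B_2^2$, so
\begin{equation}\label{eq:sharp}
\norm{B(\tau)}_2\les e^{\lambda|\tau-\tau'|}\norm{B(\tau')}_2.
\end{equation}
The derivative $\partial_X^jB$ solves \eqref{eq:B} with a forcing term bounded by $\norm B_{H^{j-1}}$. Induction on $j$ gives (b) in Sobolev norms. For the weights, \eqref{eq:interp} and Young's inequality yield
\[
\Big|\frac d{d\tau}\norm{\bra X^mA}_2^2\Big|\les\norm{\bra X^mA}_2\norm{\bra X^{m-1}A_X}_2\les T^{-1}\norm{\bra X^mA}_2^2+T^C\norm A_{H^m}^2.
\]
This proves (a), for every fixed $m$. The same inequality holds for $B$, with the extra term $\norm{\bra X^mA}_\infty^2\norm B_2^2$. This completes (b).

\medskip

\textbf{Step 3: proof of (c).} Let $\beta=\beta_2$. Where $A\neq0$, the substitution $B=Ab$ turns \eqref{eq:B} into
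\[
b_\tau=i\big(-b_{XX}-2A^{-1}A_Xb_X-k^2|A|^2(b+\beta\overline b)\big).
\]
Insert $A=e^{i\tau}(1+L^{-1}h\cos kX)$ and $b=b_0(\tau)+L^{-1}b_1(\tau)\cos kX$. The terms of order $1$ and $L^{-1}$ give
\begin{equation}\label{eq:b01}
\dot b_0=-ik^2(b_0+\beta\overline{b_0}),\qquad\dot b_1=-i\beta k^2\,\overline{b_1}+2(\re h)\,\dot b_0.
\end{equation}
We take $b_0(0)=1$ and $b_1(0)=0$. Then $\ddot b_0=-\omega_0^2b_0$ with $\omega_0^2=k^4(1-\beta^2)>0$, so $b_0$ is bounded.

The real-linear map $b\mapsto-i\beta k^2\overline b$ has the eigenvalues $\pm\lambda$. Its unit eigenvectors $n_\pm$ are $e^{i\pi/4}$ and $e^{-i\pi/4}$ in some order. Put $y=\re(\overline{n_+}\dot b_0)$. Then
\[
b_1(\tau)=c_+e^{\lambda\tau}n_++O(1),\qquad c_+=2\int_0^\infty e^{-\lambda\tau}\cos(\Omega\tau+\varphi)\,y(\tau)\,d\tau=\re(e^{i\varphi}C_+),
\]
where
\[
C_+=2\,\frac{(\lambda-i\Omega)y(0)+\dot y(0)}{(\lambda-i\Omega)^2+\omega_0^2}.
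\]
Since $|y(0)|=k^2(1+\beta)/\sqrt2\neq0$, the numerator is not real. Thus $C_+\neq0$.

Let $B^+$ solve \eqref{eq:B} with $B^+(0)=A(0)$, and put
\[
B_\app=A_\app\,b_0(\varrho\tau)+L^{-1}\psi_Le^{i\tau}b_1(\tau)\cos kX.
\]
By \eqref{eq:b01}, $B_\app$ solves \eqref{eq:B} with $A_\app$ in place of $A$, up to an error $O(T^2L^{-2}e^{\lambda\tau})$ supported in $|X|\le L$. Off the support of $\psi_L$ this error comes only from $\partial_X^2$. By \eqref{eq:Aclose}, replacing $A_\app$ by $A$ costs $O(T^4L^{-3/2}e^{\lambda\tau})$ in $L^2$. So \eqref{eq:sharp} gives
\[
\norm{B^+-B_\app}_2\les T^5L^{-3/2}e^{\lambda\tau}.
\]

The same argument applies backward in time to the solution $B^-$ with $B^-(T)=A(T)$. One uses $b_0(\tau-T)$ in \eqref{eq:b01} and $b_1(T)=0$. The growing direction is now $n_-$, with coefficient $c_-=\re(e^{i(\varphi+\Omega T)}C_-)$ for a constant $C_-\ne0$ independent of $T$. We choose $\varphi$ so that $|c_+c_-|\ge\frac12|C_+C_-|$. At $\tau=T/2$,
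\[
B^\pm=L^{-1}e^{\lambda T/2}\Big(c_\pm n_\pm e^{iT/2}\psi_L\cos kX+O_{L^2}\big(T^5L^{-1/2}\big)\Big).
\]
Here $\norm{\psi_L\cos kX}_2^2\sim L$ and $|\im(\overline{n_+}n_-)|=1$. Hence $|\im\int\overline{B^+}B^-dX|\gtrsim L^{-1}e^{\lambda T}$ at $\tau=T/2$. This quantity is conserved by \eqref{eq:B}, and its value at $\tau=0$ gives (c).
\end{proof}

\section{Estimates for one wave packet}\label{sec:4}

Given $0<\gamma\le10^{-3}$, $K\ge3$ and a large $N$, we set
\begin{equation}\label{eq:param}
\kappa=N^{-\frac12+\gamma},\qquad\Lambda=3N\kappa^2=3N^{2\gamma},\qquad T=\frac K\lambda\log N,\qquad t_*=\frac T\Lambda.
\end{equation}
Thus $e^{\lambda\Lambda t_*}=N^K$. Let $\chi_N(x)=\chi(x/N^{3/2})$, where $\chi$ is a fixed smooth function with values in $[0,1]$, equal to $0$ for $x\le-\frac12$ and to $1$ for $x\ge-\frac14$. The goal of this section is the following statement.

\begin{prop}\label{prop:packet}
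There are $\epsilon>0$ and $C_1$, depending only on $\gamma$ and $P$, such that the following holds for every $K\ge3$ and all large $N$. Let $\ur,\uu$ be Schwartz solutions of \eqref{eq:mkdv} with
\[
\norm\ur_2\le\tfrac1{20},\qquad\sup_{0\le t\le1}\norm\ur_{\Sigma^{1000}}\le N^\epsilon.
\]
Then there are Schwartz solutions $r,u$ of \eqref{eq:mkdv} and a real number $\Gamma$ with $|\Gamma|\ge N^{K-2}$ having the following properties.

\noindent(a) We have $r(t_*)=\ur(t_*)$ for $x\ge-\frac12N^{3/2}$, and
\[
\sup_{0\le t\le t_*}\norm{r-\ur}_{H^\sigma}\le N^{\sigma-\frac14+\gamma}\quad(0\le\sigma\le2),\qquad\sup_{0\le t\le1}\norm r_{\Sigma^{1000}}\le N^{C_1}.
\]

\noindent(b) For every $\beta\in\{\beta_1,\dots,\beta_d\}$, the solutions of \eqref{eq:z} satisfy
\[
\norm{z(t)}_\Sigma\le N^{C_1}e^{\lambda\Lambda(t'-t)}\norm{z(t')}_\Sigma,\qquad0\le t\le t'\le t_*.
\]

\noindent(c) If $\beta=\beta_2$ and $z$ solves \eqref{eq:z} with $z(t_*)=\chi_Nz_*$, then for $0\le t\le N^{-1}$,
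\[
\Big|\int u(t)z(t)\,dx-\Gamma\int\uu(t_*)z_*\,dx\Big|\le N^{-\gamma/4}|\Gamma|\,\norm{z_*}_\Sigma.
\]
\end{prop}

In this section the time interval is $I=[0,t_*]$. We write $F\lap G$ if $F\le N^{C\epsilon}G$ for large $N$, with $C$ independent of $\epsilon$ and $K$. Powers of $T$ and norms of $\ur$ are absorbed by this notation, and $t_*\lap N^{-2\gamma}$. We fix $\epsilon$ so small that each of the finitely many exponents $C\epsilon$ below is at most $\gamma/100$.

\subsection{The packet}
Let $A$ be given by Proposition \ref{prop:env}, with $m=2000$. We evaluate envelopes at
\[
\tau=\Lambda t,\qquad X=\kappa x+X_0(t),\qquad X_0(t)=\kappa\big(3N^2(t-t_*)+N^{3/2}\big).
\]
With $\theta=Nx+N^3t$, define
\begin{align*}
p&=\frac\kappa{\sqrt2}\Big(Ae^{i\theta}-\frac{\kappa^2}{8N^2}A^3e^{3i\theta}+\cc\Big),\\
W[B]&=iBe^{i\theta}-i\beta(3-2\beta)\frac{\kappa^2}{8N^2}A^2Be^{3i\theta}+\cc
\end{align*}
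The packet $p$ moves to the left with speed $3N^2$. It crosses the origin at time $t_*-\frac13N^{-1/2}$, and $p(t_*)$ is supported in $x<-\frac12N^{3/2}$. For an envelope $F$,
\begin{align*}
\D(Fe^{i\theta})&=\big(\Lambda(F_\tau+iF_{XX})+\kappa^3F_{XXX}\big)e^{i\theta},\\
\D(Fe^{3i\theta})&=\big(-24iN^3F-24N^2\kappa F_X+\Lambda(F_\tau+3iF_{XX})+\kappa^3F_{XXX}\big)e^{3i\theta}.
\end{align*}
Put $E_0=\D p-6p^2p_x$. Its terms of size $N\kappa^3$ cancel, by \eqref{eq:A} in the first harmonic and by the choice of coefficient in the third. Hence, for $k\le2000$,
\begin{equation}\label{eq:p}
|\px^kp|\lap N^k\kappa\bra X^{-3},\quad|p_{xxx}+N^2p_x|\lap N^2\kappa^2\bra X^{-3},\quad|E_0|+N^{-1}|\px E_0|\lap\kappa^4\bra X^{-3}.
\end{equation}
In the same way, if $B$ solves \eqref{eq:B}, the terms of size $N\kappa^2$ cancel in the following expression:
\begin{equation}\label{eq:Wres}
\big|(\D-6\beta p^2\px-\mu pp_x)W[B]\big|\lap\kappa^3\sum_{k\le3}|\partial_X^kB|.
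\end{equation}

Products of the packet with a function localized near the origin matter only during the crossing. We call $F$ \emph{transient of size $\alpha$} if
\[
|F(t,x)|\lap\alpha\,\bra x^{-4}\bra X^{-3}\big(1+N^{1/2}|t-t_*|\big).
\]
We have $\bra{X_0}\les\bra x\bra X$ and $N^{1/2}|t-t_*|\les\bra{X_0}$. So such a function is $\lap\alpha\bra x^{-1}\bra{X_0}^{-2}$. Since $\dot X_0=3\kappa N^2\ge N^{3/2}$, it follows that
\begin{equation}\label{eq:transient}
\norm F_{L^1_tL^2_x}+\norm F_{L^1_tL^\infty_x}\lap\alpha N^{-3/2},\qquad\norm F_{L^2_{t,x}}\lap\alpha\kappa^{-1/2}N^{-1}.
\end{equation}

\subsection{The linear flow along the packet}

\begin{lem}\label{lem:propagator}
Let $a,b$ be smooth functions, bounded together with their derivatives, such that on a subinterval $I'\subset I$
\begin{equation}\label{eq:ab}
t_*^{1/2}\norm{a-6\beta p^2}_{L^2_xL^\infty_t}+\norm{b-\mu pp_x}_{L^1_tL^\infty_x}\le N^{-\gamma/2}.
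\end{equation}
Put $\mathcal L=a\px+b$. Fix $t'\in I'$ and let $\omega(t)=e^{-\lambda_\beta\Lambda|t-t'|}$.

\noindent(a) If $B$ solves \eqref{eq:B}, then
\[
\norm{\omega(\D-\mathcal L)W[B]}_{L^1_tL^2_x}\lap\kappa^{-1/2}\big(N^{-\gamma/2}\norm{B(\Lambda t')}_2+N^{-1}\norm{B(\Lambda t')}_{H^3}\big).
\]

\noindent(b) The propagator $U(t,t')$ of $\D\zeta=\mathcal L\zeta$ satisfies $\norm{U(t,t')}_{L^2\to L^2}\lap e^{\lambda_\beta\Lambda|t-t'|}$ on $I'$.
\end{lem}

\begin{proof}
Let $\mathcal L_0=6\beta p^2\px+\mu pp_x$. By \eqref{eq:ab} and \eqref{eq:kato2},
\begin{equation}\label{eq:LL0}
\norm{(\mathcal L-\mathcal L_0)f}_{L^1_tL^2_x}\les N^{-\gamma/2}\norm f_S.
\end{equation}

(a) Write $W=W[B]$, and recall that $t_*\lap(N\kappa^2)^{-1}$. By \eqref{eq:Wres} and Proposition \ref{prop:env} (b),
\[
\norm{\omega(\D-\mathcal L_0)W}_{L^1_tL^2_x}\lap\kappa^{-1/2}\frac\kappa N\norm{B(\Lambda t')}_{H^3}.
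\]
Also $|\mathcal L_0W|\lap N\kappa^2|B|+\kappa^3|B_X|$ and $|\dot\omega|\les\Lambda\omega$. Therefore
\[
\norm{\omega W}_S\lap\kappa^{-1/2}\big(\norm{B(\Lambda t')}_2+N^{-1}\norm{B(\Lambda t')}_{H^3}\big).
\]
Now (a) follows from \eqref{eq:LL0} with $f=\omega W$.

\medskip

(b) Let $\norm g_2=1$. Split $g=g_1+g_2$, where $\widehat{g_1}$ is the restriction of $\widehat g$ to $||\xi|-N|\le\kappa N^{1/4}$. At time $t'$ we can write $g_1=\kappa^{1/2}(iB'e^{i\theta}+\cc)$, with $\norm{B'}_2\le1$ and $\norm{B'}_{H^3}\les N^{3/4}$. Let $B$ solve \eqref{eq:B} with $B(\Lambda t')=B'$, and put
\[
\zeta_1=\kappa^{1/2}W[B],\qquad\zeta_2=e^{-(t-t')\px^3}g_2.
\]
By (a), $\norm{\omega(\D-\mathcal L)\zeta_1}_{L^1_tL^2_x}\lap N^{-\gamma/2}$.

The wave $\zeta_2$ leaves the packet quickly. On the support of $\widehat{g_2}$,
\[
\frac{\xi^2+N^2}{|\xi^2-N^2|}\les\frac{N^{3/4}}\kappa.
\]
Hence \eqref{eq:p} and \eqref{eq:kato} with $c=N^2$ give
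\[
\norm{\mathcal L_0\zeta_2}_{L^1_tL^2_x}\lap t_*^{1/2}\kappa^2\big\|\bra X^{-1}(|\px\zeta_2|+N|\zeta_2|)\big\|_{L^2_{t,x}}\les t_*^{1/2}\kappa N^{3/8}\lap N^{-1/8}.
\]
Together with \eqref{eq:LL0}, this shows that $\zeta_\app=\zeta_1+\zeta_2$ satisfies
\[
\norm{\omega\zeta_\app}_{L^\infty_tL^2_x}\lap1,\qquad\norm{\zeta_\app(t')-g}_2+\norm{\omega(\D-\mathcal L)\zeta_\app}_{L^1_tL^2_x}\lap N^{-\gamma/2}.
\]
Let $\mathcal M$ be the supremum of $e^{-\lambda_\beta\Lambda|t-t'|}\norm{U(t,t')}$ over $t,t'\in I'$. It is finite by the energy estimate. Duhamel's formula for $U(t,t')g-\zeta_\app(t)$ gives $\mathcal M\lap1+N^{-\gamma/2}\mathcal M$, and thus $\mathcal M\lap1$.
\end{proof}

\subsection{The scalar background}
When the packet crosses $\ur$, it is slightly translated. To account for this, we set
\[
\Theta(x)=-\frac2{N^2}\int_{-\infty}^x\ur(t_*,x')^2\,dx',\qquad q=p+\Theta p_x,\qquad\wt r=\ur+q.
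\]
Let $r$ be the solution of \eqref{eq:mkdv} with $r(t_*)=\wt r(t_*)$, and put $\rho=r-\wt r$. Note that $\norm r_2\le\frac1{10}$, and that $q$ obeys the first bound in \eqref{eq:p}.

\begin{lem}\label{lem:background}
On $I$ we have
\begin{equation}\label{eq:rho}
\norm\rho_{L^\infty_tL^2_x}\le N^{-1.49},\qquad\norm\rho_{L^\infty_tH^\sigma_x}\le N^{\sigma-1.48}\ \ (0\le\sigma\le4),\qquad\norm{\rho_x}_{L^\infty_xL^2_t}\le N^{-1.46},
\end{equation}
and
\begin{equation}\label{eq:coef}
t_*^{1/2}\norm{r^2-p^2}_{L^2_xL^\infty_t}+\norm{rr_x-pp_x}_{L^1_tL^\infty_x}+\norm{r^2r_x}_{L^1_tL^2_x}+\norm u_{L^\infty_xL^2_t}\lap N^{-\gamma}.
\end{equation}
\end{lem}

\begin{proof}
\textbf{The residual.} A direct computation shows that $E_1=\D\wt r-6\wt r^{\,2}\wt r_x$ equals
\begin{align*}
&E_0+\Theta\px E_0-\px\big(6\Theta^2pp_x^2+2\Theta^3p_x^3\big)\\
&\quad-6N^{-2}\ur(t_*)^2(p_{xxx}+N^2p_x)+6\big(\ur(t_*)^2-\ur^2\big)p_x\\
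&\quad+3\Theta''p_{xx}+\Theta'''p_x-6\Theta'p^2p_x-6\ur^2(\Theta p_x)_x-6(\ur^2)_xq-6(\ur q^2)_x.
\end{align*}
By \eqref{eq:p}, the first line is $\lap\kappa^4\bra X^{-3}$, and the other two lines are transient of size $N\kappa^2=N^{2\gamma}$. Thus
\[
\norm{E_1}_{L^1_tL^2_x}\lap N^{-\frac32+2\gamma}.
\]
The error $\rho$ solves
\[
\D\rho=(a\rho)_x-E_1,\qquad a=2(r^2+r\wt r+\wt r^{\,2}),\qquad\rho(t_*)=0.
\]

\textbf{Proof of \eqref{eq:rho}.} Assume the first bound in \eqref{eq:rho} on an interval $[t',t_*]$. By Lemma \ref{lem:poly} (a), $\norm\rho_{H^{1000}}\les N^{1000}$, and interpolation gives the second bound. In particular,
\[
|\rho|\le N^{-0.98},\qquad|\rho_x|\le N^{0.02}.
\]
The equation yields $\norm{\rho_t}_{L^1_tL^2_x}\les N^{1.52}$, so $\norm\rho_{L^2_xL^\infty_t}\le N^{0.02}$ by \eqref{eq:kato2}. Since $\norm{\bra X^{-3}}_{L^2_xL^\infty_t}\les N$, we also have $\norm{\Theta p_x}_{L^2_xL^\infty_t}\lap\kappa$. Now
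\[
|a-6p^2|+|r^2-p^2|\lap|\ur|+\kappa\big(|\Theta p_x|+|\rho|\big).
\]
It follows that
\begin{equation}\label{eq:a}
t_*^{1/2}\big(\norm{a-6p^2}_{L^2_xL^\infty_t}+\norm{r^2-p^2}_{L^2_xL^\infty_t}\big)\lap N^{-\gamma}.
\end{equation}
So Lemma \ref{lem:propagator} applies with $\beta=1$ and $b=0$, and the propagator of $\D\zeta=a\zeta_x$ has norm $\lap1$. This equation is adjoint to $\D\rho=(a\rho)_x$. By duality, $\norm\rho_{L^\infty_tL^2_x}\lap N^{-\frac32+2\gamma}$, which improves the assumed bound. By continuity, the first two bounds in \eqref{eq:rho} hold on $I$.

In $a_x$, the terms containing $\ur q_x$ are transient of size $N\kappa$, and all other terms are $\lap N^{0.02}$. Hence $\norm{a_x\rho}_{L^1_tL^2_x}\lap N^{-1.47}$. Also $\norm{p^2\rho_x}_{L^1_tL^2_x}\lap N^{-1.48}$. With \eqref{eq:a} and \eqref{eq:kato2} we get
\[
\norm\rho_S\lap N^{-1.47}+N^{-\gamma}\norm\rho_S.
\]
This proves the third bound in \eqref{eq:rho}.

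\medskip

\textbf{Proof of \eqref{eq:coef}.} The first term is covered by \eqref{eq:a}. With $\ell=\Theta p_x+\rho$ we write
\[
rr_x-pp_x=\ur\,\ur_x+\ur q_x+\ur\rho_x+(p+\ell)(\ur_x+\ell_x)+\ell p_x.
\]
In $L^1_tL^\infty_x$, the first term is $\lap t_*$, and the second is $\lap\kappa N^{-1/2}$ by \eqref{eq:transient}. The last two are $O(N^{-0.4})$ pointwise. For the third, \eqref{eq:rho} gives
\[
\norm{\ur\rho_x}_{L^1_tL^\infty_x}\les\norm{\ur\rho_x}_{L^2_{t,x}}^{1/2}\norm{\ur\rho_x}_{L^2_tH^1_x}^{1/2}\lap N^{-0.47}.
\]
Next,
\[
r^2r_x=r(rr_x-pp_x)+\ur pp_x+(p+\ell)pp_x.
\]
Here $\norm r_2\le1$, the middle term is transient of size $N^{2\gamma}$, and the last term is $\lap\kappa^{1/2}$ in $L^1_tL^2_x$. Finally, $|u-q_x-\rho_x|\lap1$ and $\norm{q_x}_{L^\infty_xL^2_t}\lap N\kappa(\kappa N^2)^{-1/2}=\kappa^{1/2}$, which bounds the last term in \eqref{eq:coef}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:packet} (a) and (b)]
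We have $r-\ur=q+\rho$ and $\norm q_{H^\sigma}\lap N^\sigma\kappa^{1/2}$. At time $t_*$, $\rho$ vanishes and $q$ is supported in $-2N^{3/2}<x<-\frac12N^{3/2}$. So (a) follows from \eqref{eq:rho} and Lemma \ref{lem:poly} (a).

For (b), we work on $[0,t']$ with $\omega(t)=e^{-\lambda\Lambda(t'-t)}$. By \eqref{eq:coef}, Lemma \ref{lem:propagator} applies to
\begin{equation}\label{eq:Lr}
\mathcal L=6\beta r^2\px+\mu rr_x.
\end{equation}
Duhamel's formula for \eqref{eq:zeta} and the bound \eqref{eq:coef} give
\[
\norm{\omega\zeta}_{L^\infty_tL^2_x}\lap\norm{z(t')}_{H^1}+N^{-\gamma}\norm{\omega z}_{L^\infty_tH^1_x}.
\]
Since $\omega$ is increasing, \eqref{eq:low} on the intervals $[t,t']$ gives the same bound for $\norm{\omega\Pi_0z}_{L^\infty_tL^2_x}$. By \eqref{eq:equiv}, we conclude that $\norm{\omega z}_{L^\infty_tH^1_x}\lap\norm{z(t')}_{H^1}$. Lemma \ref{lem:poly} (b) on $[t,t']$ now yields (b).
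\end{proof}

\subsection{The collision}

\begin{proof}[Proof of Proposition \ref{prop:packet} (c)]
Let $\beta=\beta_2$ and $\norm{z_*}_\Sigma=1$. We put
\[
\omega(t)=e^{-\lambda\Lambda(t_*-t)},\qquad r^\sharp=r-\ur=q+\rho,\qquad\mathfrak s=\kappa^{1/2}N^{-1}=N^{-\frac54+\frac\gamma2}.
\]
The number $\mathfrak s$ is the size of the wave that the collision creates. Let $\uz$ solve \eqref{eq:z} on the background $\uu$, with $\uz(t_*)=z_*$, and let $\uzeta=\uz_x-2\beta\ur\,\uz$. Since $t_*\norm{\uu_x}_\infty\le1$, the $L^2$ estimate and Lemma \ref{lem:poly} (b) give $\norm\uz_\Sigma\lap1$ on $I$. Put
\[
y=z-\uz,\qquad\eta=\zeta-\uzeta,\qquad Y=\norm{\omega\eta}_{L^\infty_tL^2_x}+\norm{\omega\Pi_0y}_{L^\infty_tL^2_x}.
\]
As $r(t_*)=\ur(t_*)$ on the support of $\chi_N$, both $y(t_*)$ and $\eta(t_*)$ are $O(N^{-3})$ in $L^2$. We have $y_x-2\beta ry=\eta+2\beta r^\sharp\uz$, so \eqref{eq:equiv} and \eqref{eq:rho} give
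\begin{equation}\label{eq:y}
\omega(t)\norm{y(t)}_{H^1}\lap Y+N^{-1.49}+\norm{q\uz(t)}_2,
\end{equation}
where $q\uz$ is transient of size $\kappa$.

\medskip

\textbf{Step 1: the source.} With $\mathcal L$ as in \eqref{eq:Lr}, Lemma \ref{lem:gauge} gives
\[
(\D-\mathcal L)\eta=(2\beta-1)\mu r^2r_xy+F,
\]
where
\[
F=6\beta(r^2-\ur^2)\uzeta_x+\mu(rr_x-\ur\,\ur_x)\uzeta+(2\beta-1)\mu(r^2r_x-\ur^2\ur_x)\uz.
\]
Insert $r=\ur+q+\rho$. The main term of $F$ is $gp_x$, with
\[
g=\mu\ur\big(\uzeta+(2\beta-1)\ur\,\uz\big)=\mu\ur(\uz_x-\ur\,\uz).
\]
The other terms without $\rho$ are transient of size $N^{2\gamma}$. Those with $\rho$ are $\lap|\rho|(1+\bra x^{-4}|q_x|)+\bra x^{-4}|\rho_x|$. By \eqref{eq:transient} and \eqref{eq:rho},
\begin{equation}\label{eq:F}
\norm{F-gp_x}_{L^1_tL^2_x}\lap N^{-1.46}.
\end{equation}
Moreover $\norm{r^2r_x}_{L^\infty_tL^2_x}\lap N\kappa$. So \eqref{eq:y}, \eqref{eq:coef} and \eqref{eq:transient} yield
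\begin{equation}\label{eq:ry}
\norm{\omega r^2r_xy}_{L^1_tL^2_x}\lap N^{-\gamma}Y+N^{-1.49}.
\end{equation}

\textbf{Step 2: the outgoing wave.} Let $g_*=g(t_*)$ and $G(x)=\int_{-\infty}^xg_*$. An integration by parts gives
\begin{equation}\label{eq:Ginf}
G(+\infty)=-\mu\int\uu(t_*)z_*\,dx.
\end{equation}
Let $B$ be the solution in Proposition \ref{prop:env} (c), and put
\[
W=W[B],\qquad\eta_\app=-\frac\kappa{3\sqrt2\,N}\,GW.
\]
Then $\norm{\omega\eta_\app}_{L^\infty_tL^2_x}\lap\mathfrak s$. Also $\norm{\eta_\app(t_*)}_2\le N^{-3}$, because $W(t_*)$ is supported in $x<-\frac12N^{3/2}$. We compute
\[
(\D-\mathcal L)\eta_\app=-\frac\kappa{3\sqrt2\,N}\Big(G(\D-\mathcal L)W+3g_*W_{xx}+3g_*'W_x+g_*''W-6\beta r^2g_*W\Big).
\]
We multiply by $\omega$ and estimate each term. By Lemma \ref{lem:propagator} (a), the first is $\lap N^{-\gamma/2}\mathfrak s$ in $L^1_tL^2_x$. The last three are transient of size $\kappa$. For the second term, up to transient terms of size $\kappa^2$,
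\[
\omega\Big(-\frac\kappa{\sqrt2\,N}g_*W_{xx}-gp_x\Big)=\omega\frac{N\kappa}{\sqrt2}\Big(i(g_*B-gA)e^{i\theta}+\cc\Big).
\]
Since $B(T)=A(T)$, we have $\omega|B-A|\lap\Lambda|t-t_*|\bra X^{-3}$. Also $|g-g_*|\lap|t-t_*|\bra x^{-4}$. The right-hand side is therefore transient of size $N^{1/2}\kappa\Lambda=3N^{3\gamma}$. Combining these bounds with \eqref{eq:F}, \eqref{eq:ry} and Lemma \ref{lem:propagator} (b), we obtain
\begin{equation}\label{eq:eta}
\norm{\omega(\eta-\eta_\app)}_{L^\infty_tL^2_x}\lap N^{-\gamma/2}(\mathfrak s+Y).
\end{equation}

For the low frequencies, we use $\D y=6\beta uy_x+6\beta(u-\uu)\uz_x$ and
\[
(u-\uu)\uz_x=\px(r^\sharp\uz_x)-r^\sharp\uz_{xx}+r^\sharp(r+\ur)\uz_x.
\]
After applying $\Pi_0$, this source is $\lap N^{-1.49}$ in $L^1_tL^2_x$. By \eqref{eq:y} and \eqref{eq:transient}, $\norm{\omega y_x}_{L^2_{t,x}}\lap\mathfrak s+Y$. So \eqref{eq:low} and \eqref{eq:coef} give
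\[
\norm{\omega\Pi_0y}_{L^\infty_tL^2_x}\lap N^{-\gamma}(\mathfrak s+Y).
\]
With \eqref{eq:eta}, this shows that $Y\lap\mathfrak s$. Since $\omega^{-1}\le N^K$ and $K\ge3$, we conclude that on $I$
\begin{equation}\label{eq:zfinal}
\norm z_{H^1}\lap\mathfrak sN^K,\qquad\norm{\zeta-\eta_\app}_2\lap\mathfrak sN^{K-\gamma/2}.
\end{equation}

\textbf{Step 3: the transmitted quantity.} Fix $0\le t\le N^{-1}$. We split
\[
\int uz\,dx=\int\uu z\,dx+\int r^\sharp\big((1-2\beta)r+\ur\big)z\,dx-\int r^\sharp\zeta\,dx,
\]
and call a term negligible if it is $\lap\kappa^{1/2}\mathfrak sN^{K-\gamma/2}$.

For the first integral, let $\uv$ solve \eqref{eq:v} on the background $\uu$, with $\uv(t)=\uu(t)$. As for $\uz$, we have $\norm\uv_\Sigma\lap1$ on $I$. Furthermore,
\[
\frac d{dt}\int\uv z\,dx=6\beta\int\uv(u-\uu)z_x\,dx,\qquad\norm{\uv(u-\uu)}_{L^1_tL^2_x}\lap N^{-1+\gamma},
\]
by \eqref{eq:transient} and \eqref{eq:rho}. So the first integral is $\lap1+\mathfrak sN^{K-1+\gamma}$, which is negligible. The second is negligible because $|r^\sharp|\lap\kappa$.

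In the third, we have $\norm p_2\lap\kappa^{1/2}$ and $\norm{r^\sharp-p}_2\lap\mathfrak s$. By \eqref{eq:zfinal}, we may replace $r^\sharp\zeta$ by $p\,\eta_\app$. The center of the packet lies to the right of $N^{3/2}$ at time $t$, so $|G-G(+\infty)|\bra X^{-1}\lap N^{-1}$. Thus we may replace $G$ by $G(+\infty)$. An integration by parts removes the oscillating terms of $pW$, and $\Lambda t\le N^{-1/2}$. Hence
\[
\int pW\,dx=-\sqrt2\,\im\int\overline{A(0)}B(0)\,dX+O(N^{K-1/4}).
\]
By \eqref{eq:Ginf}, up to negligible terms,
\[
\int uz\,dx=\Gamma\int\uu(t_*)z_*\,dx,\qquad\Gamma:=\frac{\mu\kappa}{3N}\im\int\overline{A(0)}B(0)\,dX.
\]
Since $\mu\ne0$, Proposition \ref{prop:env} (c) gives $\kappa^{1/2}\mathfrak sN^K=\kappa N^{K-1}\lap|\Gamma|$. This proves (c), and also $|\Gamma|\ge N^{K-2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:5}

It suffices to treat $-1\le s<-\frac34$ and $t_0\le1$. Fix $0<\gamma\le10^{-3}$ with $s+\frac34+\gamma<0$. We choose $\nu$ large, then $K$ large in terms of $\nu$, and finally $N_1$ large. The exponents $C$ in this section do not depend on these three numbers.

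\subsection{The initial data}
Let $N_{j+1}=N_j^\nu$ for $j\ge1$, and $N_0=1$. Let $\Lambda_j$ and $t_j$ be the numbers $\Lambda$ and $t_*$ in \eqref{eq:param} for $N=N_j$. We have $t_1\le t_0/2$ and $t_{j+1}\le N_j^{-1}<t_j$. We shall often use $N_1\cdots N_j\le N_j^2$.

Fix a nonzero Schwartz solution $r^0$ of \eqref{eq:mkdv} with $r^0(0)$ small in $H^1$. Its Miura transform $u^0$ is nonzero, since $\int u^0dx=\norm{r^0}_2^2$. Given $r^{j-1}$, let $r^j$, $u^j$ and $\Gamma_j$ be provided by Proposition \ref{prop:packet} with $\ur=r^{j-1}$ and $N=N_j$. By part (a), the hypotheses are preserved as soon as $\nu\epsilon\ge C_1$.

Part (a) also shows that $r^j(0)$ converges in $H^{s+1}$, to a limit that is small if $N_1$ is large. Since $L^1\subset H^s$, the data $u^j(0)$ converge in $H^s$ to a small limit $u_0$. We put
\[
\delta=N_1^{-K/\nu},\qquad\overline\Gamma_j=\Gamma_1\cdots\Gamma_j\quad(\overline\Gamma_0=1),\qquad\delta_J=\delta/\overline\Gamma_J.
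\]
Then $\delta_J\to0$. Let $\bu_J$ and $\wt\bu_J=u^J\be$ be the solutions with data $u^J(0)(\be+\delta_J\be_2)$ and $u^J(0)\be$.

\subsection{A truncated problem and its adjoint}
Fix $J\ge1$. In this subsection and the next, $t_{J+1}$ stands for $0$. Let $I_j=[t_{j+1},t_j]$ for $0\le j\le J$, and let $\chi_j=\chi_{N_j}$. We define a piecewise smooth function $\bw$ by three rules:
\begin{itemize}
\item $\bw(0)=\delta_Ju^J(0)\be_2$;
\item on $I_j$, $\bw$ solves \eqref{eq:w} with $u=u^j$;
\item $\bw(t_j+)=\chi_j\bw(t_j-)$ for $1\le j\le J$.
\end{itemize}
Thus each packet is discarded after its collision. Adjoint solutions are built backward in time. They solve \eqref{eq:z} with $u=u^j$ on $I_j$, and $z(t_j-)=\chi_jz(t_j+)$. Then $\int w_iz\,dx$ has no jumps, and \eqref{eq:duality} applies.

The total amplification is measured by the decreasing function $Z$ on $[0,t_1]$ given by
\[
Z(t_1)=\delta^{-1},\qquad Z(t)=Z(t_j)e^{\lambda\Lambda_j(t_j-t)}\quad\mbox{on }I_j.
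\]
Since $\frac12N_j^K\le Z(t_{j+1})/Z(t_j)\le N_j^K$ and $|\Gamma_j|\ge N_j^{K-2}$, we have
\begin{equation}\label{eq:Z}
Z\ge\tfrac12N_{j+1}^{K/\nu^2}\ \mbox{ on }I_j\ \ (j\ge1),\qquad\delta/|\overline\Gamma_j|\le N_j^4/Z(t_{j+1})\ \ (j\ge0).
\end{equation}

Let $z$ be an adjoint solution with $\norm{z(t')}_\Sigma\le1$. Here either $t'\in I_j$ with $j\ge1$, or $t'=t_1+$, in which case we put $j=0$. Iterating Proposition \ref{prop:packet} (b), we get
\begin{equation}\label{eq:zchain}
\norm{z(t)}_\Sigma\le N_l^CZ(t)/Z(t')\qquad\mbox{for }t\in I_l,\ t\le t'.
\end{equation}
Now let $\beta=\beta_2$, and put $m_l=\int u^lz\,dx$ at time $t_{l+1}+$. By Proposition \ref{prop:packet} (c), \eqref{eq:Z} and \eqref{eq:zchain}, for $j<l\le J$,
\[
\delta\Big|\frac{m_l}{\overline\Gamma_l}-\frac{m_{l-1}}{\overline\Gamma_{l-1}}\Big|\le N_l^{-\gamma/4}\,\frac{\delta\norm{z(t_l+)}_\Sigma}{|\overline\Gamma_{l-1}|}\le\frac{N_l^{-\gamma/4}N_{l-1}^C}{Z(t')}\le\frac{N_l^{-\gamma/8}}{Z(t')},
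\]
provided that $\nu$ is large. Since $\int w_2(0)z(0)\,dx=\delta m_J/\overline\Gamma_J$, summation over $l$ gives
\begin{equation}\label{eq:signal}
\Big|\int w_2(0)z(0)\,dx-\frac{\delta m_j}{\overline\Gamma_j}\Big|\le\frac{2N_{j+1}^{-\gamma/8}}{Z(t')}.
\end{equation}
For $j\ge1$, \eqref{eq:Z} and \eqref{eq:zchain} also give $\delta|m_j/\overline\Gamma_j|\le N_j^C/Z(t')$.

\subsection{Nonlinear estimates}

\begin{lem}\label{lem:boot}
For every $J$, we have $\norm{\bw(t)}_{H^1}\le Z(t)^{-3/4}$ on $[0,t_1]$, including both one-sided limits at each $t_j$.
\end{lem}

\begin{proof}
By \eqref{eq:Z}, $\norm{\bw(0)}_{H^1}\le N_J^C/Z(0)\le Z(0)^{-4/5}$. Assume that the claimed bound holds up to some time. We show that it then holds up to that time with $\frac45$ in place of $\frac34$. The lemma follows by continuity, since a jump increases the norm by at most a factor $2$.

Let $t'\in I_j$, and let $z$ be as in \eqref{eq:zchain}, with any $\beta=\beta_i$. If $K$ is large in terms of $\nu$, then $N_l^C\le Z^{1/4}$ on $I_l$ by \eqref{eq:Z}. Hence
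\begin{equation}\label{eq:nl}
\int_0^{t'}\norm\bw_2^2\norm{z_x}_\infty\,dt\les\frac1{Z(t')}\int_0^{t'}Z(t)^{-1/4}\,dt\le\frac{\delta^{1/4}}{Z(t')}.
\end{equation}
The initial pairing $\int w_i(0)z(0)\,dx$ vanishes for $i\ne2$, and it is controlled by \eqref{eq:signal} for $i=2$. So \eqref{eq:duality} yields
\[
\norm{\bw(t')}_{\Sigma^*}\le N_j^C/Z(t'),\qquad t'\in I_j.
\]
Put $\alpha_j=\norm{\bw(t_{j+1}+)}_{H^1}$. Since $1/Z$ is increasing, Lemma \ref{lem:poly} (c) gives, for some fixed exponent $C_2$,
\begin{equation}\label{eq:strong}
\norm{\bw(t)}_{H^1}\le N_j^{C_2}\big(\alpha_j+1/Z(t)\big),\qquad t\in I_j.
\end{equation}
Enlarging $C_2$, we may assume that the bound
\begin{equation}\label{eq:alpha}
\alpha_j\le N_{j+1}^{C_2+1}/Z(t_{j+1})
\end{equation}
holds for $j=J$. If it holds for some $j$, then $\alpha_j\le2N_j^{\nu(C_2+1)-K}/Z(t_j)\le1/Z(t_j)$. So \eqref{eq:strong} at $t=t_j$ gives \eqref{eq:alpha} for $j-1$. By downward induction, \eqref{eq:alpha} holds on all the intervals reached so far. Inserting it into \eqref{eq:strong} and using \eqref{eq:Z}, we obtain
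\[
\norm{\bw(t)}_{H^1}\le N_{j+1}^C/Z(t)\le Z(t)^{-4/5}.\qedhere
\]
\end{proof}

Let $z^0$ solve \eqref{eq:z} with $u=u^0$ and $\beta=\beta_2$, and let $z^0(0)$ be a positive multiple of $u^0(0)$, so small that $\norm{z^0(t)}_\Sigma\le1$ on $[0,1]$. Put
\[
m=\int u^0(0)z^0(0)\,dx>0.
\]
Below, $o(1)$ refers to $N_1\to\infty$ and is uniform in $J$ and $t$.

We apply \eqref{eq:signal} and \eqref{eq:nl} with $t'=t_1+$ and $z(t')=z^0(t_1)$. As $t_1=o(1)$, we have $m_0=m+o(1)$. Therefore
\[
\int w_2(t_1+)z^0(t_1)\,dx=\delta(m+o(1)).
\]
On $I_0$ we have $\frac d{dt}\norm\bw_2^2=6\int u^0_x\,M\bw\cdot\bw\,dx$, so $\norm\bw_2\les\delta^{3/4}$ there. By \eqref{eq:duality}, the pairing changes by $O(\delta^{3/2})$ on $I_0$. Finally, $z^0$ is a fixed Schwartz function and $\delta$ is a power of $N_1$, so the region $|x|>N_1$ contributes $o(\delta)$. We conclude that
\begin{equation}\label{eq:output}
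\int_{|x|\le N_1}w_2(t)z^0(t)\,dx=\delta(m+o(1)),\qquad t_1<t\le t_0.
\end{equation}

\subsection{Removing the truncation}
For $0\le j\le J$, let $\bu_J^{[j]}$ be the global solution of \eqref{eq:sys} that equals $u^j\be+\bw$ on $I_j$. Then $\bu_J^{[J]}=\bu_J$.

Let $j\ge1$. By Proposition \ref{prop:packet} (a), the solutions $\bu_J^{[j]}$ and $\bu_J^{[j-1]}$ agree at time $t_j$ for $x\ge-\frac14N_j^{3/2}$. By the same statement and Lemma \ref{lem:boot}, at that time both are $O(N_j^{\frac34+\gamma})$ in $L^2$ and $O(N_j^{\frac74+\gamma})$ in $H^1$. The conservation laws \eqref{eq:cons} and the inequality
\[
\int|P(\bu)|\,dx\les\norm\bu_2^{5/2}\norm{\bu_x}_2^{1/2}
\]
extend these bounds to all times. In particular, both solutions are bounded pointwise by $N_j^{4/3}$. Lemma \ref{lem:onesided}, with $a=N_j^{2/3}$ and $\ell=\frac18N_j^{3/2}$, shows that their difference is at most $e^{-N_j^2}$ in $L^2(x>-\ell)$ for $t_j\le t\le t_0$. Summing, we obtain for $0\le j<J$
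\begin{equation}\label{eq:untrunc}
\sup_{t_{j+1}\le t\le t_0}\norm{\bu_J(t)-\bu_J^{[j]}(t)}_{L^2(x>-N_{j+1})}\le e^{-N_{j+1}}.
\end{equation}

For fixed $j\ge1$, the solutions $\bu_J^{[j]}$ are bounded in $H^1$ uniformly in $J$, and their time derivatives are bounded in $H^{-2}$. They are therefore precompact in $C([t_{j+1},t_0];L^2_{\rm loc})$. By \eqref{eq:untrunc}, the sequence $\bu_J$ is precompact in $C((0,t_0];L^2_{\rm loc})$. The same argument, with $\bw=0$, applies to $\wt\bu_J$. Along a subsequence, $\bu_J\to\bu$ and $\wt\bu_J\to\wt\bu$. Both limits solve \eqref{eq:sys} in distributions, since the nonlinearity is quadratic.

For $t_{j+1}<t<t_j$ with $j\ge1$, Lemma \ref{lem:boot} and \eqref{eq:untrunc} show that $\bu(t)$ and $\wt\bu(t)$ differ from $u^j(t)\be$ by at most $N_j^{-1}$ in $L^2(x>-N_{j+1})$. Moreover, for $i<j$ and such $t$,
\[
\norm{r^j(t)-r^i(t)}_2\le\sum_{l>i}N_l^{-1/5},
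\]
and each $r^i$ is continuous at $t=0$. Hence $r^j(t)\to\lim_ir^i(0)$ in $L^2$ as $j\to\infty$, uniformly for such $t$. So both limits tend to $u_0\be$ in distributions as $t\to0$.

Finally, $\wt\bu\cdot\be_2=0$. On the other hand, \eqref{eq:output} and \eqref{eq:untrunc} with $j=0$ give, for large $N_1$,
\[
\int_{|x|\le N_1}\big(\bu(t)\cdot\be_2\big)z^0(t)\,dx\ge\tfrac12\delta m>0,\qquad t_1<t\le t_0.
\]
Thus $\bu\neq\wt\bu$. This completes the proof of Theorem \ref{thm:main}. \qed

\appendix

\section{Proofs of Lemmas \ref{lem:kato}, \ref{lem:poly} and \ref{lem:onesided}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:kato}]
The phase $\xi^3-3c\xi$ has at most three intervals of monotonicity. On each of them we take the phase as a new variable and apply Plancherel's theorem in $t$. This gives \eqref{eq:kato}. The case $c=0$, Duhamel's formula and Minkowski's inequality give the first bound in \eqref{eq:kato2}. The second bound is the fundamental theorem of calculus. It shows that $\norm{e^{-t\px^3}\Pi_0g}_{L^2_xL^\infty_t}\les\norm g_2$, and pairing $f$ with such free waves gives \eqref{eq:low}.
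\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
We use the identity
\begin{equation}\label{eq:katoid}
\frac d{dt}\int\phi f^2\,dx=\int-3\phi_xf_x^2+(\D\phi)f^2+2\phi f\,\D f\,dx.
\end{equation}

(a) The modified KdV equation conserves $\norm r_2$ and, for each $m$, a quantity $\norm{\px^mr}_2^2+\cdots$ \cite{MGK1968}. By the Gagliardo-Nirenberg inequality, the omitted terms are at most $\frac12\norm{\px^mr}_2^2+C_m$ in absolute value when $\norm r_2\le1$. This gives the $H^m$ bound.

For the weight, take $\phi=\bra x^{2m}$ in \eqref{eq:katoid}. By \eqref{eq:interp}, $\norm{\bra x^{m-\frac12}f_x}_2\les\norm f_{\Sigma^m}$. The nonlinear contribution is
\[
-3\int\phi_xr^4\,dx=O\big(\norm{\bra x^mr}_2^2+\norm r_\infty^{4m}\big).
\]
Gronwall's inequality finishes the proof.

\medskip

(b) Write both equations as $\D f=6\beta(uf_x+\iota u_xf)$ with $\iota\in\{0,1\}$. For $1\le k\le20$, integration by parts and \eqref{eq:katoid} give
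\begin{align*}
\frac d{dt}\norm{\px^kf}_2^2&=6\beta(2k-1+2\iota)\int u_x(\px^kf)^2\,dx+O\big(R^C\norm f_{H^{k-1}}^2\big),\\
\frac d{dt}\int u(\px^{k-1}f)^2\,dx&=-3\int u_x(\px^kf)^2\,dx+O\big(R^C\norm f_{H^{k-1}}^2\big).
\end{align*}
A linear combination cancels the leading terms, as in the modified energy of Kwon \cite{Kwon2008}. Induction on $k$ gives the $H^{20}$ bound. The weight is handled as in (a). Here the potential contributes only $O(R^C\norm f_2^2)$, because $u$ decays.

\medskip

(c) Put $H=\int\frac12|\bw_x|^2+3u\,M\bw\cdot\bw+P(\bw)\,dx$. Equation \eqref{eq:w} is the Hamiltonian flow of $H$, so
\[
\frac{dH}{dt}=3\int u_t\,M\bw\cdot\bw\,dx,\qquad\frac d{dt}\norm\bw_2^2=6\int u_x\,M\bw\cdot\bw\,dx.
\]
These two integrals, and the term of $H$ that contains $u$, are $O(R^C\norm{\bra x^{-1}\bw}_2^2)$. For a large fixed $C_0$, the other terms of $H+C_0\norm\bw_2^2$ are comparable to $\norm\bw_{H^1}^2$. Hence
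\[
\sup_t\norm\bw_{H^1}\le R^C\big(\norm{\bw(t')}_{H^1}+\sup_t\norm{\bra x^{-1}\bw}_2\big).
\]
Cutting off smoothly to $|x|\le\ell$ and $|\xi|\le\ell$, we see that for $\ell\ge1$
\[
\norm{\bra x^{-1}\bw}_2\les\ell^{-1}\norm\bw_{H^1}+\ell^C\norm\bw_{\Sigma^*}.
\]
We conclude by taking $\ell$ to be a large power of $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:onesided}]
The difference $\bd=\bu-\wt\bu$ solves $\D\bd=\px(Q\bd)$. The matrix $Q=\frac12\nabla^2P(\bu+\wt\bu)$ is symmetric and $|Q|\les a^2$. We use Kato's exponential weights \cite{Kato1983}. First, \eqref{eq:katoid} with the bounded weights $e^{2ax}(1+\varepsilon e^{2ax})^{-1}$ and the boundedness of $Q_x$ show that $e^{ax}\bd\in L^\infty_tL^2_x\cap L^2_tH^1_x$. This justifies the computation
\[
\frac d{dt}\int e^{2ax}|\bd|^2dx=\int e^{2ax}\big(-6a|\bd_x|^2+8a^3|\bd|^2-2(2a\bd+\bd_x)\cdot Q\bd\big)dx\le Ca^3\int e^{2ax}|\bd|^2dx.
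\]
Since $\norm{e^{ax}\bd(t')}_2\le e^{-2a\ell}\norm{\bd(t')}_2$, the lemma follows from Gronwall's inequality.
\end{proof}

\section{Proofs of Corollaries \ref{cor:generic} and \ref{cor:two}}\label{app:B}

Let $P\neq0$, and let $\be$ be a maximum point of $P$ on the unit sphere. We normalize $P(\be)=1$, so that $\nabla P(\be)=3\be$ and $|P|\le1$ on the sphere. For $i\ge2$,
\begin{equation}\label{eq:circle}
P(\be\cos\varphi+\be_i\sin\varphi)=\cos^3\varphi+3\beta_i\cos\varphi\sin^2\varphi+P(\be_i)\sin^3\varphi.
\end{equation}
Letting $\varphi\to0$ gives $\beta_i\le\frac12$. Averaging over $\varphi=\pm\frac\pi3$ gives $\beta_i\ge-1$.

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Consider the forms with a critical point $\be$ on the sphere at which $c\ne0$ and all the eigenvalues in Definition \ref{def:unstable} lie in $(-1,\frac12)\setminus\{0\}$. These forms are transversally unstable. The Hessian on the sphere has the eigenvalues $6c(\beta_i-\frac12)\neq0$, so the critical point persists under perturbation, and the set is open.

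To see that it is dense, take $P$ and $\be$ as above, and let $\ba^\perp$ be the projection of $\ba$ onto $\be^\perp$. Adding $\varepsilon(\ba\cdot\be)^3+3\varepsilon'(\ba\cdot\be)|\ba^\perp|^2$ to $P(\ba)$ keeps $\be$ critical and replaces $\beta_i$ by $(\beta_i+\varepsilon')/(1+\varepsilon)$. For $0<\varepsilon'\ll\varepsilon\ll1$, these numbers lie in $(-1,\frac12)\setminus\{0\}$. The corollary follows from Theorem \ref{thm:main} and \cite{KPV1996}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
The case $P=0$ is trivial. Otherwise, in the coordinates above,
\[
P=u^3+3\beta_2uv^2+c'v^3,\qquad-1\le\beta_2\le\tfrac12.
\]
If $\beta_2=\frac12$, then \eqref{eq:circle} equals $1+c'\varphi^3+O(\varphi^4)$, so $c'=0$. If $\beta_2=-1$, then \eqref{eq:circle} equals $\cos3\varphi+c'\sin^3\varphi$, and the points $\varphi=\pm\frac{2\pi}3$ give $c'=0$. These are the two forms \eqref{eq:exceptions}.

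If $\beta_2=0$, the system decouples into KdV or Airy equations. It is then integrable, and it is well-posed for $s\ge-1$ by \cite{KV2019}.

In all remaining cases $P$ is transversally unstable, so Theorem \ref{thm:main} applies. Such a system is not integrable, because in a Jordan algebra multiplication by an idempotent has only the eigenvalues $0$, $\frac12$ and $1$.

For \eqref{eq:MB} we have $P=-\frac12uv^2$. The vector $\be=(1,\sqrt2)/\sqrt3$ gives $\beta_2=-\frac12$, so $P$ is transversally unstable.
\end{proof}

\end{document}
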